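\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bD{{\mathbf D}}
\newcommand\bj{{\mathbf j}}
\newcommand\bu{{\mathbf u}}
\newcommand\oh{{\mathbf 0}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\res{{\upharpoonright}}
\newcommand\cat{{}^\frown}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Final segments of the d.c.e.\ degrees]{A short proof that finite
distributive lattices are final segments of the d.c.e.\ Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lempp, Liu, Liu, Ng, Peng, and Wu showed that each finite distributive lattice
occurs as a final segment of the d.c.e.\ Turing degrees. We give a short,
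self-contained proof of their theorem. The construction maintains no Turing
functionals. It builds a stack of stages and one c.e.\ set, and the reductions
are read off from the stack afterwards.
\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{d.c.e.} if it is the difference of two computably enumerable
(c.e.) sets. Equivalently, it has a computable approximation, starting from the
empty set, in which a number may enter once and may later leave for good.
Allowing $n$ changes on each number gives the \emph{$n$-c.e.} sets. We
write~$\bD_2$ for the upper semilattice of Turing degrees of d.c.e.\ sets.

These classes are the first levels of Ershov's hierarchy~\cite{Er68}.
Cooper~\cite{Co71} showed that~$\bD_2$ is strictly larger than the c.e.\
degrees, and the two structures differ sharply near their common top
element~$\oh'$. The c.e.\ degrees are dense~\cite{Sa64}, whereas in~$\bD_2$ the
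cone above an incomplete degree can be finite. We use the terminology
of~\cite{LLLNPW} for this.

\begin{definition}\label{def:embedding}
A map~$\bj$ from a finite lattice~$\cL$ to~$\bD_2$ is an \emph{embedding as a
final segment} if
\begin{enumerate}[label=(\roman*)]
\item $\bj(1)=\oh'$;
\item $a\le b$ if and only if $\bj(a)\le\bj(b)$; and
\item $\bj(0)\cup\bu$ is in the range of~$\bj$ for every $\bu\in\bD_2$.
\end{enumerate}
\end{definition}

The first nontrivial example was the two-element lattice.

\begin{theorem}[Cooper, Harrington, Lachlan, Lempp, Soare~\cite{CHLLS91}]
\label{thm:nondense}
Some d.c.e.\ degree is maximal among the incomplete d.c.e.\ degrees.
\end{theorem}

This was extended first to finite Boolean algebras (see
\cite[Section~1]{LLLNPW}) and then to the following theorem, which is the one we
prove.

\begin{theorem}[Lempp, Liu, Liu, Ng, Peng, Wu~\cite{LLLNPW}]\label{thm:main}
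Every finite distributive lattice has an embedding into~$\bD_2$ as a final
segment.
\end{theorem}

Its authors deduce that the $\exists\forall\exists$-theory of $(\bD_2,\le)$ is
undecidable. Theirs is the only earlier proof of Theorem~\ref{thm:main} known to
us. It decomposes the lattice along a binary tree of intervals, and for each
d.c.e.\ set it builds, kills and corrects several copies of a family of
functionals. Computations found at different nodes are combined into binary
trees, and a pigeonhole argument over the copies supplies computations of
matching type.

Our proof makes two changes. First, all functionals and their use blocks are
replaced by a single stack of stages. The reductions then follow from one
property of the stack (Lemma~\ref{lem:balance}), and neither a decomposition of
the lattice nor a strategy for coding~$\emptyset'$ is needed. Second, each
d.c.e.\ set guards two gates, one watching for any change and one watching only
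for numbers that leave the set. Since a departure is permanent, types never have
to be matched. This removes the copies and the pigeonhole argument, and a
controller chooses its computation from a plain list.

Several ideas are borrowed. Keeping more than one computation available,
choosing among them according to the current state of a d.c.e.\ set, and
bounding the number of restorations in advance all come from~\cite{CHLLS91}.
From~\cite{LLLNPW} we take the form of the diagonalization requirements, the use
of controllers and links, the rule by which a controller decides, and the device
of restoring a computation without enumerating its witness. Gates come from
Lerman's pinball method~\cite{Le73}. Treating departures separately is in the
spirit of Lachlan's observation that every nonzero d.c.e.\ degree bounds a
nonzero c.e.\ degree (see~\cite{CLW89}).

We use no result of these papers; in particular, Theorem~\ref{thm:nondense} is
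reproved along the way. The reader needs only some acquaintance with trees of
strategies, as in~\cite{So87}.

\section{Basics on Distributive Lattices}

A subset~$I$ of a partial order~$P$ is a \emph{downset} if $p\le q\in I$ implies
$p\in I$. We need one fact from lattice theory.

\begin{theorem}[Birkhoff; see~\cite{Gr11}]
Every finite distributive lattice is isomorphic to the lattice of downsets of a
finite partial order, ordered by inclusion.
\end{theorem}

So we fix a finite partial order~$P$ and let~$\cL$ be its lattice of downsets.
The one-element lattice is embedded as $\{\oh'\}$, so we assume
$P\ne\emptyset$. Elements of~$P$ are called \emph{types}. For $c\in P$, let
\[
P_c=\{p\in P\mid p\not\ge c\}.
\]
This is the largest downset that omits~$c$.

\section{The Requirements and Their Conflicts}

\subsection{The setup}

Fix a list $U_0,U_1,\dots$ of d.c.e.\ sets, with uniformly computable d.c.e.\
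approximations~$U_{i,s}$, such that every d.c.e.\ set differs finitely from
some~$U_i$. We may assume that $U_i(z)$ changes only for $z\ge i$, that changes
happen only at even stages, and that at most one value $U_i(z)$ changes at each
stage. We call~$z$ the \emph{position} of the change. Thus there are at most
$2(n+1)^2$ changes at positions ${\le}\,n$. Fix also an effective list
$(c_e,\Phi_e)_{e\in\omega}$ of all pairs of a type and a Turing functional.

We will build a function $\Sigma\colon\omega\to\omega$ and a c.e.\ set~$C$. Each
element of~$C$ will have a type, which can be computed from it. For
$I\subseteq P$, let~$C_I$ be the c.e.\ set of elements of~$C$ whose type is
in~$I$. The embedding will be
\[
\bj(I)=\deg_T(\Sigma\oplus C_I).
\]

\subsection{The requirements}

These are, for all~$e$ and~$i$:
\begin{align*}
D&:\ \Sigma\text{ has d.c.e.\ degree},\\
R_e&:\ C_{\{c\}}\ne\Phi_e^{\Sigma\oplus C_{P_c}},\text{ where }c=c_e,\\
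S_i&:\ \Sigma\oplus U_i\equiv_T\Sigma\oplus C_I\text{ for some downset }I.
\end{align*}

\begin{lemma}\label{lem:suffice}
The requirements imply that~$\bj$ is an embedding as a final segment.
\end{lemma}

\begin{proof}
By~$D$, the map~$\bj$ takes values in~$\bD_2$. If $I\subseteq J$, then
$C_I\le_T C_J$. If~$I$ and~$J$ are downsets and $c\in I\setminus J$, then
$J\subseteq P_c$, so the $R$-requirements give $\bj(I)\not\le\bj(J)$. This
proves~(ii). The $S$-requirements give~(iii). Applying~(iii) to $\bu=\oh'$
yields a downset~$I$ with $\oh'=\bj(I)\le\bj(P)\le\oh'$, which proves~(i).
\end{proof}

\subsection{A first look at the conflicts}

This subsection is motivation only. We approximate~$\Sigma$ by a finite stack of
stages, and we regard each stage on the stack as a \emph{record} of how~$C$ and
the sets~$U_i$ looked at that time. Normally a record is removed when something
it describes changes. A strategy for~$R_e$ of type~$c$ makes an exception. It
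enumerates a witness of type~$c$ and \emph{freezes} the later records that its
computation uses, so that they stay on the stack although they are out of date.

The oracle $\Sigma\oplus C_I$ can see that these records are out of date
exactly when $c\in I$. To obtain $\Sigma\oplus U\equiv_T\Sigma\oplus C_I$, we
want the same to be true of $\Sigma\oplus U$. So if $c\in I$, then~$U$ must
differ from what the frozen records say about it, and if $c\notin I$, then~$U$
must agree with them.

We start with $I=P$. A strategy~$\nu$ of type $d\in I$ needs a change in~$U$ as
permission. It leaves its computation at a \emph{gate}, takes the offending
records off the stack, and tries again. Strategies guessing that this happens
infinitely often work with $I\cap P_d$ and keep records of their own. Such a
strategy~$\alpha$, of type $c\ge d$, needs~$U$ to stay the same. It goes ahead,
taking the latest computation of~$\nu$ along as a \emph{backup}. If~$U$ then
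changes on the part that matters to~$\alpha$, this is the permission
that~$\nu$ needed. We put the records of~$\nu$ back and let its computation
through the gate. The witness of~$\alpha$ has not harmed that computation,
because $c\notin P_d$.

The permission may later be withdrawn, but only by a number leaving~$U$. So the
computation next meets a second gate, which works in the same way but watches
only departures. It passes this gate either with a backup against departures, or
thanks to a departure, which is a permission that cannot be withdrawn.

\section{The Full Construction}

\subsection{The priority tree}

For a finite string~$\alpha$ of numbers, let $e(\alpha)$ be one more than its
largest entry, with $e(\lambda)=0$ for the empty string~$\lambda$. The
tree~$\cT$ has root~$\lambda$, and a node~$\alpha$ has the successors
$\alpha\cat g$ for $g\le e(\alpha)$, with smaller outcomes to the left. We say
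that~$\alpha$ \emph{precedes}~$\beta$ if~$\alpha$ is a proper prefix of~$\beta$
or lies to the left of~$\beta$.

The node~$\alpha$ works for $R_{e(\alpha)}$ and has type
$c(\alpha)=c_{e(\alpha)}$. Its \emph{gates} are the numbers $g<e(\alpha)$. Gates
$2i+1$ and~$2i$ are the first and second gate for~$U_i$. Outcome $g<e(\alpha)$
means that a computation is stopped at gate~$g$. Outcome $e(\alpha)$ means
that~$\alpha$ is waiting for a computation or has diagonalized.

\begin{definition}
Let $\rho_g(\alpha)$ be the longest prefix of~$\alpha$ that is empty or ends in
an entry ${\le}\,g$. A node~$\nu$ is a \emph{$g$-source} of~$\alpha$ if
$g<e(\nu)$, $\nu\cat g\subseteq\alpha$, and no later entry of~$\alpha$ is less
than~$g$. Let
\[
I_g(\alpha)=\{p\in P\mid p\not\ge c(\nu)\text{ for every $g$-source $\nu$ of }
\alpha\}.
\]
A gate~$g$ of~$\alpha$ is \emph{closed} for~$\alpha$ if
$c(\alpha)\in I_g(\alpha)$, and \emph{open} otherwise.
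\end{definition}

The set $I_g(\alpha)$ is a downset and depends only on~$g$ and
$\rho_g(\alpha)$. If~$\nu$ is a $g$-source of~$\alpha$, then all entries
of~$\alpha$ after $\rho_g(\nu)$ are ${\ge}\,g$, and
\begin{equation}\label{eq:roots}
\rho_{g-1}(\alpha)\subseteq\rho_g(\nu)\subset\nu\cat g\subseteq\rho_g(\alpha),
\end{equation}
where the first term is omitted if $g=0$.

\subsection{The stack}

At each stage we have a finite sequence of numbers, the \emph{stack}. We
write~$\Sigma_s$ for its value at the end of stage~$s$, and~$\Sigma$ for its
current value when describing the construction. Its entries are called
\emph{records}. A record~$t$ is created at stage~$t$ by a node, its
\emph{owner}, and has the type of that node. It is pushed on top of the stack at
some \emph{level} $n(t)$, counted from~$0$. It may be removed and put back, but
always at the same level. ``Above'' and ``beneath'' refer to levels.

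A record is \emph{live} when created. It stops being live, forever, when it is
removed from the stack or when we so declare. A record that is on the stack but
not live is \emph{frozen}. A node owns at most one live record at a time. If it
owns one, we call the node live and identify it with that record. For any
node~$\alpha$, let $\ext(\alpha)$ be the least level of a live node to the right
of~$\alpha$, or the length of the stack if there is no such node.

\subsection{Requests and controllers}

A node that finds a computation makes a request to preserve it. The request has
to pass the gates of the node in decreasing order, and it acquires a backup at
each open gate.

\begin{definition}\label{def:request}
A \emph{request}~$r$ of~$\alpha$ consists of stacks
$\sigma_0\subseteq\dots\subseteq\sigma_k$, the last of which is denoted
$\sigma(r)$, and \emph{backups} $(g_j,s_j,r_j)$ for $1\le j\le k$. Here
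$g_1>\dots>g_k$ are gates of~$\alpha$, $s_j$ is a stage, $r_j$ is a request of a
$g_j$-source~$\nu_j$ of~$\alpha$ with $c(\nu_j)\le c(\alpha)$, and~$\sigma_j$ is
the longer of $\sigma_{j-1}$ and $\sigma(r_j)$. The request~$r$
\emph{contains} itself and every request contained in some~$r_j$.

Backup~$j$ \emph{holds below~$y$} at stage~$s$ if
\begin{align*}
U_{i,s_j}\res y&=U_{i,s}\res y&&\text{in case }g_j=2i+1,\\
U_{i,s_j}\res y&\subseteq U_{i,s}\res y&&\text{in case }g_j=2i,
\end{align*}
where $X\res y$ means $X\cap[0,y)$. The \emph{decision} of~$r$ at stage~$s$ is
the least $j\le k$ such that backups $j+1,\dots,k$ all hold below $|\sigma_j|$.
\end{definition}

If the decision is~$j$, then changes at positions ${\ge}\,|\sigma_j|$ do not
alter it. Also, by minimality,
\begin{equation}\label{eq:fail}
\text{if the decision is $j>0$, then backup $j$ does not hold below }
|\sigma_{j-1}|.
\end{equation}

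When a request of~$\beta$ has passed all its gates, $\beta$ becomes a
\emph{controller} with that request, and it remains one as long as its record is
live. Let~$j$ be the current decision. The \emph{range} of~$\beta$ consists of
the records of~$\sigma_j$ above~$\beta$. If $j>0$, then~$\beta$ has a
\emph{$g_j$-link}, which starts at $\rho_{g_j}(\nu_j)$, ends at~$\nu_j$, and
\emph{carries}~$r_j$. To \emph{reset}~$\beta$ is to declare that no record
above~$\beta$ is live and to replace the stack by~$\sigma_j$.

\subsection{The construction}

Initially the stack and~$C$ are empty.

\subsubsection*{Even stages}
Do nothing unless there is a change at a position $z<|\Sigma|$. In that case, if
$\Sigma(z)$ is live, truncate the stack to length~$z$. Otherwise $\Sigma(z)$
lies in the range of a controller, as determined before the change. Reset that
controller, using its new decision.

\subsubsection*{Odd stages}
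At stage~$s$ we walk along~$\cT$, starting at~$\lambda$. On arriving at a
node~$\alpha$, apply the first case that fits.
\begin{enumerate}[label=(W\arabic*)]
\item\label{w:new}
\emph{$\alpha$ is not live.} Truncate the stack to length $\ext(\alpha)$, push
the new record~$s$ with owner~$\alpha$, and end the stage.
\item\label{w:link}
\emph{A link starts at~$\alpha$.} \emph{Travel} it, that is, move to its
end~$\nu$. (If there are several, take that of the lowest controller.) Say it is
an $h$-link. The request it carries has now passed gate~$h$, and~$\nu$
\emph{processes} this request as described below.
\item\label{w:comp}
\emph{$\alpha$ is not a controller, and
$\Phi_{e(\alpha)}^{\Sigma\oplus C_{P_{c(\alpha)}}}(t)$ converges to~$0$ within~$s$
steps, where~$t$ is the live record of~$\alpha$, with all queries less than~$s$
and all queries to~$\Sigma$ less than $\ext(\alpha)$.} Then~$\alpha$ makes a new
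request, with $\sigma_0=\Sigma\res\ext(\alpha)$ and no backups, and processes
it.
\item \emph{Otherwise,} go on to $\alpha\cat e(\alpha)$.
\end{enumerate}
A node~$\alpha$ processes a request~$r$ by bringing it to the gates it has not
yet passed, in decreasing order.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:open}
At an open gate~$g$, let~$\nu$ be the shortest $g$-source of~$\alpha$ with
$c(\nu)\le c(\alpha)$, and let~$r'$ be the request that~$\nu$ left at gate~$g$
during this stage. Append the backup $(g,s,r')$ to~$r$. Now~$r$ has passed
gate~$g$.
\item\label{p:closed}
At a closed gate~$g$, the node~$\alpha$ \emph{leaves}~$r$ at the gate, and the
walk goes on to $\alpha\cat g$.
\item\label{p:win}
If no gate remains, $\alpha$ becomes a controller with request~$r$. Enumerate
its live record into~$C$, reset~$\alpha$, and end the stage.
\end{enumerate}
Let~$\delta_s$ be the node at which the walk ends. At the end of each stage we
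discard all requests not contained in the request of a controller. We regard a
request as the same object when backups are appended to it. It is convenient to
say that a new request of~$\alpha$ starts at a dummy gate $e(\alpha)$, which it
passes at once.

The walk ends because only finitely many nodes are live, and the stack changes
only when it ends. The request~$r'$ in~\ref{p:open} exists. For otherwise the
walk got past~$\nu$ along an $h$-link from $\rho_h(\nu')\subseteq\nu$ to
some~$\nu'$ with $\nu\cat g\subseteq\nu'\subseteq\alpha$, and so $h<g$. If
$\nu'=\alpha$, then~$r$ is already past gate~$g$. If $\nu'\ne\alpha$,
then~$\alpha$ has an entry less than~$h$ after~$\nu'$, so~$\nu$ is not a
$g$-source. Both are impossible. Finally, $r'$ is appended to at most one
request, since afterwards the walk ends or takes an outcome less than~$g$.

\subsection{The verification}

The first four lemmas describe the state of the construction. They are proved
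together, by induction along it.

\begin{lemma}[Stack]\label{lem:stack}
At the end of each stage the following hold.
\begin{enumerate}
\item The records on the stack increase with their level. The live nodes are
closed under prefixes, and each precedes the live nodes above it.
\item If a controller has decision~$j$, then $\sigma_j\subseteq\Sigma$. The
frozen records are exactly those in the ranges of controllers.
\item\label{it:live}
If~$t$ is live, then the stack up to~$t$, the set $C\res t$, and all the sets
$U_i\res(n(t)+1)$ have not changed since stage~$t$.
\end{enumerate}
Moreover, $\sigma(r)\subseteq\Sigma$ whenever a request~$r$ is being processed.
\end{lemma}

\begin{proof}
Every action ends the life of a final segment of the live records.
In~\ref{w:new} we then add a node whose parent is live and which is preceded by
all remaining live nodes. The stack is truncated only at a live record, so no
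range is split. A decision can change only through a change below $|\sigma_j|$,
and such a change resets or removes the controller. This gives~(1) and~(2).
For~(3), each of the changes listed ends the life of~$t$.

The stack of a new request is a prefix of~$\Sigma$. A request~$r_j$ carried by a
link has $\sigma(r_j)\subseteq\sigma_j\subseteq\Sigma$. Appending a backup takes
the longer of two prefixes of~$\Sigma$.
\end{proof}

\begin{lemma}[Links]\label{lem:link}
Suppose that at the start of an odd stage~$s$, a controller~$\beta$ has an
$h$-link from~$\rho$ to~$\nu$.
\begin{enumerate}
\item If the link is traveled, then~$\beta$ is not live at the end of the stage.
\item If $\delta_s\supseteq\rho$, then the link is traveled.
\item\label{it:right}
If some $\alpha\supseteq\rho$ has a request at gate~$g$ during the walk,
then~$\beta$ is to the right of $\alpha\cat g$. If also $h\le g$, then~$\beta$
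is to the right of $\rho_g(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either $\delta_s=\nu$, or $\delta_s\supseteq\nu\cat h'$ for some $h'<h$.
Since $\beta\supseteq\nu\cat h$, the action at~$\delta_s$ ends the life
of~$\beta$.

(2) No live node above~$\beta$ extends~$\rho$. Indeed, this was true when~$\beta$
was last reset, and by (1) and~(2) at earlier stages, no walk has ended at an
extension of~$\rho$ since then. The same applies to every controller with a
link. Now suppose that $\delta_s\supseteq\rho$ but the link is not traveled. Then
the walk traveled a link of another controller~$\beta'$, from some
$\rho'\subseteq\rho$ to an extension of~$\rho$. Thus $\beta\supseteq\rho'$ and
$\beta'\supseteq\rho$. Whichever of~$\beta$ and~$\beta'$ is above the other
gives a contradiction.

(3) By~(2) the link is traveled, and $\nu\subseteq\alpha$ because~$\alpha$ is not
skipped. If $\nu=\alpha$, then $g<h$ and $\beta\supseteq\alpha\cat h$. Otherwise
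$\nu\cat h'\subseteq\alpha$ for some $h'<h$, and~$\beta$ is to the right of
every extension of $\nu\cat h'$. These include $\alpha\cat g$, and they include
$\rho_g(\alpha)$ if $h\le g$.
\end{proof}

\begin{lemma}[Survival]\label{lem:survive}
Suppose that~$\alpha$ processes~$r$ at stage~$s$, and that~$r$ has not been
discarded by the end of stage $u\ge s$. Then during the stages in $[s,u]$, the
node~$\alpha$ keeps its live record, it does not become a controller with any
other request, and every number less than~$s$ that enters~$C$ has type
${\ge}\,c(\alpha)$.
\end{lemma}

\begin{proof}
At the end of each stage $v\in[s,u]$, the request~$r$ is contained in the
request of a controller~$\beta_v$. By Lemma~\ref{lem:link}(1), $\beta_v$ became
a controller at a stage in $[s,v]$. By Definition~\ref{def:request},
$\alpha\subseteq\beta_v$ and $c(\alpha)\le c(\beta_v)$. So~$\alpha$ stays live.
If~$\alpha$ becomes a controller at stage~$v$, then none of its proper
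extensions stays live, so $\beta_v=\alpha$ and its request is~$r$.

Suppose that~$t$ enters~$C$ at stage~$v$ and is not the record of~$\beta_v$.
Since~$\beta_v$ stays live, $t$ is above it. But~$t$ was live, so it was created
after~$\beta_v$ became a controller. Hence $t>s$.
\end{proof}

In particular, a node that processes a request is never already a controller,
and its live record belongs to the stack~$\sigma_0$ of that request.

\begin{lemma}[Ranges]\label{lem:range}
\leavevmode
\begin{enumerate}
\item If~$\alpha$ has a request at gate~$g$ during a walk, then every record
above~$\alpha$ of level less than $\ext(\alpha\cat g)$ has an owner extending
$\alpha\cat h$ for some $h\le g$.
\item When a request~$r$ of~$\alpha$ reaches gate~$g$, every record of
$\sigma(r)$ above~$\alpha$ has an owner extending $\rho_g(\alpha)$.
\item The owners of the records in the range of a controller~$\beta$ extend the
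start of its link, or extend~$\beta$ if it has no link.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For live records this is the definition of~$\ext$. A frozen record in
question lies in the range of a controller $\beta\supseteq\alpha\cat h$ with
$h\le g$. By Lemma~\ref{lem:link}(3), $\beta$ has no link starting at a prefix
of~$\alpha$. Now apply~(3) to~$\beta$.

(2) For a new request, use~(1) with $g=e(\alpha)$, noting that
$\ext(\alpha\cat e(\alpha))=\ext(\alpha)$. Suppose that~$r$ passes gate $g>0$.
We have $\rho_{g-1}(\alpha)\subseteq\rho_g(\alpha)$, so only newly added records
need attention. They come from the request of a $g$-source~$\nu$ and lie
above~$\nu$. By induction their owners extend $\rho_g(\nu)$, which extends
$\rho_{g-1}(\alpha)$ by~\eqref{eq:roots}.

(3) If the decision is~$0$, use~(1) at the stage when the request was made. If it
is $j>0$, apply~(2) at gate~$g_j$ to $\sigma_{j-1}$ and to $\sigma(r_j)$, and
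use~\eqref{eq:roots}.
\end{proof}

Call a record \emph{permanent} if it stays live forever. The \emph{true path}~$f$
is the leftmost path of~$\cT$ each of whose nodes is a prefix of infinitely
many~$\delta_s$.

\begin{lemma}[True path]\label{lem:path}
The true path is infinite, each of its nodes owns a permanent record, and each
number occurs only finitely often in~$f$.
\end{lemma}

\begin{proof}
Let $\alpha\subset f$, and assume that its proper prefixes own permanent records.
Each of them becomes a controller at most once more, so only finitely
many~$\delta_s$ precede~$\alpha$. Hence the set of live nodes preceding~$\alpha$
eventually only shrinks, and so it stabilizes. The controllers among these nodes
are reset only finitely often, since there are finitely many changes below any
position. From then on, these nodes and their ranges fill a fixed initial
segment of the stack, say of length~$m$. The node~$\alpha$ is live at level~$m$
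after each later walk that ends at or beyond it, and only a change at a position
${\le}\,m$ can end its life. So~$\alpha$ acquires a permanent record. It follows
that $\delta_s=\alpha$ only finitely often, and so~$\alpha$ has a successor
on~$f$.

For the last claim, use induction on~$g$ and work beyond the last entry of~$f$
that is less than~$g$. Consider the nodes~$\nu$ there with $\nu\cat g\subset f$.
At most one has $e(\nu)=g$. For each of the others, gate~$g$ is closed, because
the walk has arrived at $\nu\cat g$. Each of these is a $g$-source of the later
ones, so their types are distinct. Thus there are at most $|P|$ of them.
\end{proof}

By Lemma~\ref{lem:stack}(3), the stacks~$\Sigma_s$ converge to an infinite
sequence. This is the function~$\Sigma$. We also note a consequence of
Lemma~\ref{lem:link}:
\begin{equation}\label{eq:clean}
\parbox{0.85\textwidth}{if a record~$u$ is created by an extension of~$\alpha$,
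then at the end of stage~$u$ no link starts at a prefix of~$\alpha$.}
\end{equation}

\begin{lemma}\label{lem:R}
Each requirement~$R_e$ is met.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, there is a node~$\alpha$ with $e(\alpha)=e$ and
$\alpha\cat e\subset f$. Let~$t$ be its permanent record, and let $c=c_e$.

Suppose that~$\alpha$ becomes a controller after stage~$t$, so that
$t\in C_{\{c\}}$. Its decision eventually settles. It settles on~$0$, since
otherwise its link would be traveled and~$t$ would not be permanent. So
$\sigma_0\subset\Sigma$. If the request was made at stage~$s$, then
$C_{P_c}\res s$ never changes afterwards, by Lemma~\ref{lem:survive}. The
computation found at stage~$s$ is therefore correct, and
$\Phi_e^{\Sigma\oplus C_{P_c}}(t)=0$.

Otherwise $t\notin C$. We claim that infinitely many walks arrive at~$\alpha$ and
find no link starting there. Let~$u$ be the permanent record of any proper
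extension of~$\alpha$ on~$f$, and let $s>u$ be least with
$\delta_s\supseteq\alpha$. At the start of stage~$s$, every controller
extending~$\alpha$ was already a controller at stage~$u$. It has not been reset
since, because~$u$ is permanent. By~\eqref{eq:clean}, no link then leads from a
prefix of~$\alpha$ to an extension of~$\alpha$. This proves the claim.

The permanent records on~$f$ make $\ext(\alpha)$ tend to infinity. So if
$\Phi_e^{\Sigma\oplus C_{P_c}}(t)=0$, then~\ref{w:comp} applies to~$\alpha$
infinitely often. Each time, the walk goes to the left of $\alpha\cat e$, which
is impossible.
\end{proof}

We turn to~$S_i$. Fix~$i$, and write $U=U_i$ and $g=2i+1$. Let~$\eta$ be the
prefix of~$f$ that ends with the last entry ${\le}\,g$, and let $I=I_g(\eta)$.
Since~$g$ occurs in~$f$, we have $e(\eta)>g$. An \emph{$\eta$-record} is a
record whose owner~$\xi$ satisfies $\rho_g(\xi)=\eta$. From now on, $U_s$ means
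$U_{i,s}$.

\begin{lemma}[Permission]\label{lem:permit}
Suppose that $\rho_g(\alpha)=\eta$, that~$\alpha$ leaves a request~$r$ at gate
$h\in\{2i,2i+1\}$ at stage~$s$, and that~$r$ passes this gate at stage~$s'$. Then
there is a number~$z$ such that
\[
z<n(t)\quad\text{and}\quad U_t(z)=U_s(z)\ne U_{s'}(z)
\]
for every $\eta$-record~$t$ that lies above~$\alpha$ in $\sigma(r)$ at stage~$s$.
If $h=2i$, we can take $z\in U_s$.
\end{lemma}

\begin{proof}
Let~$m$ be the value of $\ext(\alpha\cat h)$ during the walk at stage~$s$. By
Lemma~\ref{lem:range}(1), each such~$t$ has level at least~$m$. So the record at
level~$m$ is live and was created no later than~$t$. By
Lemma~\ref{lem:stack}(3), $U_t\res m=U_s\res m$.

To pass the gate, $r$ must have been appended at stage~$s$, say as backup~$j$, to
a request~$q$ of some node~$\gamma$ of which~$\alpha$ is an $h$-source.
Let~$\sigma_{j-1}$ be the stack of~$q$ just before that. By
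Lemma~\ref{lem:range}(2) and~\eqref{eq:roots}, $\gamma$ and the owners of all
records of $\sigma_{j-1}$ above~$\gamma$ extend $\alpha\cat h$. The live nodes
beneath~$\gamma$ precede it. So $\sigma_{j-1}$ includes no live node to the
right of $\alpha\cat h$, that is, $|\sigma_{j-1}|\le m$. At stage~$s'$ the
decision of~$q$ is~$j$. By~\eqref{eq:fail}, backup~$j$ does not hold below~$m$,
and this provides~$z$.
\end{proof}

Say that a record~$t$ is \emph{$U$-correct} at stage $s\ge t$ if~$U_s$ and~$U_t$
agree below $n(t)+1$. Say that it is \emph{$C$-correct} at stage~$s$ if
$C_{I,s}$ and $C_{I,t}$ agree below~$t$. It is \emph{balanced} if it is both or
neither. We use the same words for the final sets~$U$ and~$C_I$. By
Lemma~\ref{lem:stack}(3), a live record is correct in both senses.

\begin{lemma}[Balance]\label{lem:balance}
Suppose that at the end of stage~$s$, an $\eta$-record~$t$ lies in the range of a
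controller $\beta\supseteq\eta$, and that~$\beta$ has no $h$-link with $h\le g$
starting at a prefix of~$\eta$. Then~$t$ is balanced at stage~$s$.
\end{lemma}

\begin{proof}
We use induction on the stage at which~$\beta$ became a controller. Let~$r$ be
its request and~$j$ the decision at stage~$s$. Let~$\rho$ be the start of its
link, or $\rho=\beta$ if $j=0$. By Lemma~\ref{lem:range}(3), the owner of~$t$
extends~$\rho$. If $j>0$ and $g_j\le g$, this would give $\rho\subseteq\eta$,
contrary to hypothesis. So $j=0$ or $g_j>g$. Then all entries of~$\beta$
after~$\rho$ exceed~$g$, so $\rho_g(\beta)$ is a prefix of the owner of~$t$.
Since $\eta\subseteq\beta$, we get $\rho_g(\beta)=\eta$ and $I_g(\beta)=I$.

It also follows that~$t$ was in $\sigma(r)$ before~$r$ reached gate $2i+1$, and
that any backups acquired at gates $2i+1$ and~$2i$ come after~$j$. These backups
therefore hold below $|\sigma_j|>n(t)$ at stage~$s$.

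\emph{Case 1: $c(\beta)\notin I$.} Then gate~$g$ is open for~$\beta$. Let~$s'$ be
the stage at which~$r$ passed it. We claim that~$t$ was balanced at the start of
stage~$s'$. This is clear if~$t$ was live. Otherwise~$t$ was in the range of a
controller~$\gamma$ above~$\beta$. By Lemma~\ref{lem:range}(2),
$\gamma\supseteq\eta$. By Lemma~\ref{lem:link}(3), $\gamma$ then had no $h$-link
with $h\le g$ starting at a prefix of~$\beta$. So the induction hypothesis
applies to~$\gamma$, proving the claim.

Since the backup at gate~$g$ holds, $U_s$ and~$U_{s'}$ agree below $n(t)+1$. By
Lemma~\ref{lem:survive}, the numbers below~$t$ that entered~$C$ from stage~$s'$
to stage~$s$ have types ${\ge}\,c(\beta)$. These types are outside the
downset~$I$. So~$t$ is balanced at stage~$s$ as well.

\emph{Case 2: $c(\beta)\in I$.} The record of~$\beta$ is less than~$t$ and
entered~$C_I$ after stage~$t$. So~$t$ is not $C$-correct, and we must show that
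it is not $U$-correct.

If gate~$2i$ is closed for~$\beta$, then Lemma~\ref{lem:permit} for that gate
gives a number $z<n(t)$ in~$U_t$ that has since left~$U$. It cannot return.

If gate~$2i$ is open for~$\beta$, apply Lemma~\ref{lem:permit} to the closed gate
$2i+1$, which~$r$ passed at some stage~$s'$. We get $z<n(t)$ with
$U_t(z)\ne U_{s'}(z)$. If $z\in U_t$, then again~$z$ has left for good.
Otherwise $z\in U_{s'}$. The request passed gate~$2i$ at the same stage~$s'$, and
the backup acquired there holds, so $z\in U_s$. In every case
$U_s(z)\ne U_t(z)$.
\end{proof}

\begin{lemma}\label{lem:S}
Each requirement~$S_i$ is met.
\end{lemma}

\begin{proof}
Call~$t$ \emph{relevant} if it is an $\eta$-record that lies on the final
stack~$\Sigma$ above the permanent record of~$\eta$. The relevant records can be
listed from~$\Sigma$. The permanent records of the proper extensions of~$\eta$
on~$f$ are relevant, and they are both $U$-correct and $C$-correct.

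Every relevant record~$t$ is balanced. To see this, take the permanent
record~$u$ of a node on~$f$ with $u>t$. At the end of stage~$u$, the record~$t$
is on the stack and no live node is to the right of~$\eta$. So~$t$ is live or
lies in the range of a controller extending~$\eta$. By~\eqref{eq:clean} and
Lemma~\ref{lem:balance}, $t$ is balanced at stage~$u$. By
Lemma~\ref{lem:stack}(3) for~$u$, neither kind of correctness of~$t$ changes
afterwards.

To compute $C_I(x)$ from $\Sigma\oplus U$, search for a relevant $U$-correct
record $t>x$ and output $C_{I,t}(x)$. To compute $U(x)$ from $\Sigma\oplus C_I$,
search for a relevant $C$-correct record~$t$ with $n(t)\ge x$ and output
$U_t(x)$. Both searches halt, and both answers are right because~$t$ is
balanced.
\end{proof}

\begin{lemma}\label{lem:D}
Requirement~$D$ is met.
\end{lemma}

\begin{proof}
First, the number of records of level~$n$ has a computable bound. Consider the
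list of live nodes of level ${\le}\,n$, with the controllers flagged. These nodes
have length ${\le}\,n$, so the number of possible lists is computably bounded.
Order the lists lexicographically, using the precedence of nodes. Count a flagged
node as smaller than the same node unflagged, and a list as smaller than its
proper prefixes. An action~\ref{w:new} or~\ref{p:win} at a level ${\le}\,n$ makes
the list strictly smaller. The same actions at higher levels leave it unchanged,
and so do changes at positions greater than~$n$. There are at most $2(n+1)^2$
other changes, so the bound follows.

In the rest of the proof, inequalities are asserted only when both sides are
defined. We claim that
\begin{equation}\label{eq:nest}
\text{if }\Sigma_u(n)=t,\text{ then }\Sigma_s(n)\ge t\text{ for all }s\in[t,u].
\end{equation}
Observe that as long as~$\beta$ is a controller with request~$r$, we have
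$\Sigma_s(n)\ge\sigma(r)(n)$. This holds when~$\beta$ becomes a controller, and
it is preserved by truncations, by new records, and by resets of~$\beta$.
Resetting a controller beneath~$\beta$ ends the life of~$\beta$. Resetting one
above~$\beta$ installs a prefix of a stack that occurred while~$\beta$ was a
controller, so the inequality persists by induction.

Now prove~\eqref{eq:nest} by induction on~$u$. The only nontrivial case is
that~$t$ is put back at stage~$u$ by a reset of some~$\beta$. Then~$t$ belongs
to the stack of the request of~$\beta$, and so it was on the stack just
before~$\beta$ became a controller. The induction hypothesis covers the stages
up to that point, and the observation covers the rest.

Let $t_{n,0}<t_{n,1}<\cdots$ be the records of level~$n$. Define a d.c.e.\
set~$E$ as follows. Put $\langle n,k\rangle$ into~$E$ at stage~$t_{n,k}$, and
remove it if $\Sigma_s(n)<t_{n,k}$ at some later stage~$s$. Let
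$\Sigma(n)=t_{n,l}$. By~\eqref{eq:nest}, $l$ is the largest~$k$ with
$\langle n,k\rangle\in E$. Since~$l$ is computably bounded, $\Sigma\le_T E$.
Conversely, $\Sigma$ computes~$l$. For $k>l$ we have
$\langle n,k\rangle\notin E$. For $k\le l$, \eqref{eq:nest} shows that
$E(\langle n,k\rangle)$ does not change after stage $\Sigma(n)$. Hence
$E\equiv_T\Sigma$.
\end{proof}

Lemmas~\ref{lem:suffice}, \ref{lem:R}, \ref{lem:S} and~\ref{lem:D} prove
Theorem~\ref{thm:main}.

\section{Final Remarks}

The number of gates for a set reflects the number of changes it may make, and
adding gates gives the following extension.

\begin{theorem}
The embedding in Theorem~\ref{thm:main} can be chosen so that $\bj(0)\cup\bu$ is
in the range of~$\bj$ whenever~$\bu$ is $n$-c.e.\ for some~$n$.
\end{theorem}

\begin{proof}
Let the sets~$U_i$ list these sets up to finite difference, where~$U_i$ is
$n_i$-c.e.\ and $n_i\ge1$ is computable from~$i$. Give~$U_i$ a block of~$n_i$
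consecutive gates, named $(i,0),\dots,(i,n_i-1)$ in the order in which a request
meets them. A backup acquired at gate $(i,k)$ at stage~$s$ holds below~$y$ if
$U_i(z)$ currently equals $U_{i,s}(z)$ for every $z<y$ on which~$U_i$ had changed
at least~$k$ times by stage~$s$. Gate $(i,0)$ plays the part of $2i+1$. For gate
$(i,k)$, the proof of Lemma~\ref{lem:permit} gives a number~$z$ that has changed
at least $k+1$ times by stage~$s'$.

In Case~2 of Lemma~\ref{lem:balance}, take~$k$ maximal such that
$(i,0),\dots,(i,k)$ are all closed for~$\beta$, and take~$z$ for gate $(i,k)$. If
$k=n_i-1$, then~$z$ never changes again. Otherwise the open gate $(i,k+1)$ is
passed at stage~$s'$, and its backup ensures $U_s(z)=U_{s'}(z)$. The rest of the
proof is unchanged, except for the computable bound on the number of changes at
positions ${\le}\,n$.
\end{proof}

The last section of~\cite{LLLNPW} observes that the construction given there also
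handles $\omega$-c.e.\ sets. Our argument does not give that variant, since it
needs a bound on the number of changes of $U_i(z)$ that is independent of~$z$.

\end{document}
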